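\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb,theorem}

\newcommand{\QCBZ}{\mathsf{QCB_0}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Nk}[1]{\mathbb{N}\langle#1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theorembodyfont{\normalfont}

\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Perfect Images of $\mu$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the class of $\mu$-spaces is not closed under perfect maps,
and that a perfect image of an $M_0$-space need not be a $\mu$-space.
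Both facts are witnessed by a single map, which is at most two-to-one and
acts between quotients of Polish spaces. We also construct a Lindel\"of
$M_1$-space of covering dimension zero that is not an $M_0$-space.
The proofs use a diagonal argument for continuous functionals of
type two.
\end{abstract}

%
%

\section{Introduction}\label{in}

A central notion in the dimension theory of generalized metric spaces is
that of a \emph{$\mu$-space}, due to Nagami \cite{na70}. This is a subspace
of a countable product of paracompact spaces, each of which is a countable
union of closed metrizable subspaces. The class contains the metrizable
spaces and the CW-complexes, it is hereditary and countably productive,
and much of metric dimension theory extends to it.

Metrizability is also preserved by perfect maps. Whether the same holds
for $\mu$-spaces is a problem going back to Nagami's work
\cite{na70,na72}. It has a sharper form for stratifiable spaces. Following
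Heath and Junnila \cite{hj81}, a space with a $\sigma$-closure-preserving
base of clopen sets is called an \emph{$M_0$-space}. These are exactly the
stratifiable $\mu$-spaces of covering dimension zero, and every
stratifiable $\mu$-space is a perfect image of one of them
(see \cite{mi84,jm85,ny03}). Is every perfect image of an $M_0$-space a
$\mu$-space? Nyikos \cite{ny03} records this as an open problem, and names
a positive answer as one of the two things to be hoped for in the theory.
A related question is whether every stratifiable space of covering
dimension zero is an $M_0$-space. We refer to \cite{gr07} for a survey of
the area.

The closest earlier results concern the existence of spaces that are not
$\mu$-spaces. Tamano \cite{ta01} constructed one with a countable network.
Tamano and Todor\v{c}evi\'c \cite{tt05} found such spaces among function
spaces with the topology of pointwise convergence. These examples do not
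decide the questions above. A preprint of Chen and Wang \cite{cw18}
announces a stratifiable space that is not $M_1$, and hence not a
$\mu$-space. We do not use it, and it cannot settle the problem on perfect
images of $M_0$-spaces, since all such images are $M_1$.

In this paper we answer the three questions in the negative. We construct
a perfect map $f\colon X\to Y$ such that $X$ is an $M_0$-space and $Y$ is
not a $\mu$-space (Theorem~\ref{th:main}). The fibres of $f$ have at most
two points, and $X$ embeds into the countable power of a countable space
with one non-isolated point. Moreover, $X$ and $Y$ are quotients of Polish
spaces. In particular they are $\QCBZ$-spaces, i.e.\ $T_0$-quotients of
countably based spaces. We then construct a Lindel\"of $M_1$-space of
covering dimension zero that is not $M_0$ (Theorem~\ref{th:zero}).
All results are proved in ZFC.

One of our lemmas adapts the diagonal argument by which Schr\"oder and
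Selivanov \cite[Theorem 7.7]{ss13} locate the Kleene-Kreisel spaces in
their hierarchy of $\QCBZ$-spaces. It defeats a family of continuous
functionals by letting the argument select the functional that is applied
to it. We index the neighbourhoods in $Y$ by functionals of type two,
presented as well-founded trees. The diagonal argument then becomes a
pigeonhole principle for cofinal families of neighbourhoods
(Lemma~\ref{l:diag}), which we apply infinitely often along one branch.
Two further ingredients are classical. The map $f$ splits points in the
way the Cantor function does, and the almost maximal extensions in
Section~\ref{zero} adapt the argument of Erd\H{o}s \cite{er40} for the
rational points of Hilbert space.

Section~\ref{prelim} fixes the terminology, and Section~\ref{technic}
contains the tools shared by both examples. In Section~\ref{notmu} we
define $Y$ and prove that it is not a $\mu$-space. In
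Section~\ref{perfect} we represent it as a perfect image of an
$M_0$-space. Section~\ref{zero} treats dimension zero, and
Section~\ref{con} lists what remains open.

%
%

\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}

We write $\calN=\omega^\omega$ for the Baire space and $\omega^*$ for the
set of finite sequences of natural numbers, which we call \emph{nodes}.
The empty node is the \emph{root}. The length of a node $s$ is $|s|$, and
concatenation is denoted by juxtaposition. If $s$ is an initial segment of
$u$, we write $s\sqsubseteq u$ and say that $u$ \emph{extends} $s$; equality
is allowed. For $x\in\calN$, the initial segment of $x$ of length $n$ is
$x^{<n}$.

\subsection{Generalized Metric Spaces}

All spaces are regular and $T_1$. A map is \emph{perfect} if it is a closed
continuous surjection with compact fibres. A space is
\emph{$F_\sigma$-metrizable} if it is a countable union of closed metrizable
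subspaces. A \emph{$\mu$-space} is a space that embeds into a countable
product of paracompact $F_\sigma$-metrizable spaces.

A family of sets is \emph{closure-preserving} if, for every subfamily, the
closure of the union is the union of the closures. A countable union of
such families is \emph{$\sigma$-closure-preserving}. A space is
\emph{$M_1$} if it has a $\sigma$-closure-preserving base \cite{ce61}, and
\emph{$M_0$} if it has such a base consisting of clopen sets. Every
$M_1$-space is stratifiable. We will not need the definition of
stratifiability.

A family $\calC$ of closed sets is closure-preserving iff every point has
a neighbourhood that misses all members of $\calC$ not containing the
point. This criterion gives the next fact at once.

\begin{proposition}\label{p:cp}
 If $\calC$ and $\calC'$ are closure-preserving families of closed sets,
 then so is $\{C\cap C'\mid C\in\calC,\,C'\in\calC'\}$, and so is the family
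 of preimages of the members of $\calC$ under a continuous map.
 Hence subspaces and countable products of $M_0$-spaces are $M_0$-spaces.
\end{proposition}

The following known result is used only in Corollary~\ref{c:zero}.

\begin{proposition}[see \cite{mi84,jm85,ny03}]\label{p:m0}
 A space is $M_0$ iff it is a stratifiable $\mu$-space of covering
 dimension zero.
\end{proposition}

We also use some textbook facts \cite{en89,ke95}. Let $C$ be a compact
space. The projection $Z\times C\to Z$ is closed, and the product of a
quotient map with $id_C$ is a quotient map. The restriction of a quotient
map to the preimage of a closed set is a quotient map onto that set. A
Lindel\"of space with a base of clopen sets has covering dimension zero.
An uncountable analytic set of reals contains a Cantor set. Finally, there
is a \emph{Bernstein set}, i.e.\ a set of reals that meets every Cantor set
and contains none.

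\subsection{Trees and Continuous Functionals}\label{trees}

A \emph{tree} is a non-empty set of nodes closed under initial segments.
A point $x\in\calN$ is a \emph{branch} of a tree if all $x^{<n}$ belong to
the tree. Let $\calW$ be the family of well-founded trees (those without
branches), and $\calF$ the family of finitely branching trees. Throughout,
$\calI$ stands for either $\calW$ or $\calF$. Then $\calI$ contains the
finite trees and is closed under finite unions. Furthermore, if $T\in\calI$,
then every node has an extension outside $T$.

Each $D\in\calW$ determines the continuous functional
\[
 H_D\colon\calN\to\omega,\qquad H_D(x)=\min\{n\mid x^{<n}\notin D\}.
\]
It is an element of the Kleene-Kreisel space $\Nk{2}$ of \cite{ss13}, and
$D\subseteq D'$ iff $H_D\leq H_{D'}$.

%
%

\section{Main Technical Facts}\label{technic}

We first prove the diagonal lemma. After that we introduce the spaces in
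which both examples live.

\begin{definition}\label{d:cof}
 A family $\calA\subseteq\calI$ is \emph{cofinal at} a node $s$ if for every
 $T\in\calI$ there is $D\in\calA$ containing all nodes of $T$ that extend $s$.
\end{definition}

Clearly, $\calI$ is cofinal at the root. If $\calA$ is cofinal at $s$, then
it is cofinal at every extension of $s$, and some member of $\calA$
contains $s$.

\begin{lemma}\label{l:diag}
 If $\bigcup_{n<\omega}\calA_n$ is cofinal at $s$, then some $\calA_n$ is
 cofinal at a proper extension of $s$.
\end{lemma}

{\bf Proof.} Put $s_n=sn$ if $\calI=\calW$, and $s_n=s0^n1$ if
$\calI=\calF$. Suppose that for every $n$ a tree $T_n\in\calI$ witnesses that
$\calA_n$ is not cofinal at $s_n$. Let $T$ be the smallest tree that
contains, for every $n$, all nodes of $T_n$ extending $s_n$.

Then $T\in\calI$. Indeed, in the first case a branch of $T$ would pass
through some $s_n$ and be a branch of $T_n$. In the second case, a node of
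$T$ of length $l$ is an initial segment of $s0^\omega$ or lies in some $T_n$
with $n<l$, so there are finitely many such nodes.

By assumption there are $n$ and $D\in\calA_n$ such that $D$ contains all
nodes of $T$ extending $s$. These include all nodes of $T_n$ extending
$s_n$, contrary to the choice of $T_n$. $\Box$

\begin{remark}
 For $\calI=\calW$ and $s$ the root, the tree $T$ corresponds to the
 functional $x\mapsto H_{T_{x(0)}}(x)$. This parallels the self-application used in
 the proof of \cite[Theorem 7.7]{ss13}, with domination in place of
 inequality.
\end{remark}

\begin{definition}\label{d:ladder}
 A \emph{ladder} is a function $a\colon\omega^*\to[0,1]$ such that its
 support $\{u\mid a(u)>0\}$ is linearly ordered by $\sqsubseteq$ and
 $\sum_u a(u)\leq1$. For a tree $D$ and a node $u$ we put
 \[
  a(D)=\sum_{v\in D}a(v),\qquad a[u]=\sum_{v\sqsubseteq u}a(v).
 \]
 By $L_\calI$ we denote the set of ladders with the weakest topology making
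 the functions $a\mapsto a(D)$, $D\in\calI$, continuous.
\end{definition}

We regard ladders as elements of $\ell_1(\omega^*)$, with norm $\|\cdot\|$ and
unit vectors $e_u$. As the support of a ladder is linearly ordered, every
tree $D$ satisfies
\begin{equation}\label{e:sup}
 a(D)=\sup_{u\in D}a[u].
\end{equation}
The functions $a\mapsto a[u]$ and $a\mapsto a(u)$ are continuous on
$L_\calI$, because $\calI$ contains the finite trees. So $L_\calI$ is a
Tychonoff space. Its topology is coarser than the separable norm topology,
hence all its subspaces are Lindel\"of.

The next lemma says that a neighbourhood imposes no restriction far enough
out in $\omega^*$.

\begin{lemma}\label{l:free}
 Let $O$ be a neighbourhood of $a$ in a subspace $Z$ of $L_\calI$. Then every
 node has a proper extension $s$ such that $O$ contains each $b\in Z$ that
 differs from $a$ only on extensions of $s$.
\end{lemma}

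{\bf Proof.} There are $D_1,\dots,D_m\in\calI$ such that $O$ contains all
$b\in Z$ with $b(D_i)=a(D_i)$ for $i\leq m$. Take a proper extension $s$ of
the given node outside $D_1\cup\dots\cup D_m$. No extension of $s$ belongs
to this union. $\Box$

The last fact of this section is needed only to show that our main example
consists of $\QCBZ$-spaces.

\begin{proposition}\label{p:quot}
 The space $L_\calW$ is a quotient of a Polish space.
\end{proposition}

{\bf Proof.} The set $\Delta=\{t\in[0,1]^\omega\mid\sum_nt(n)\leq1\}$ is
compact in the product topology. Define a surjection
$\rho\colon\calN\times\Delta\to L_\calW$ by
$\rho(x,t)=\sum_nt(n)e_{x^{<n}}$. It is continuous, since
$\rho(x,t)(D)=\sum_{n<H_D(x)}t(n)$ for $D\in\calW$. Let $L^1$ be the set of
ladders with the norm topology. It is closed in $\ell_1(\omega^*)$, hence
Polish. We show that $\rho$ and the identity together form a quotient map
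$(\calN\times\Delta)\sqcup L^1\to L_\calW$.

Let $O$ be a set with open preimage and let $a\in O$. Choose
$\varepsilon>0$ such that $O$ contains all ladders $b$ with
$\|b-a\|\leq\varepsilon$. Choose $m$ with $\sum_{|u|>m}a(u)<\varepsilon/2$.
For $x\in\calN$, the set
\[
 C_x=\{t\in\Delta\mid\|\rho(x,t)-a\|\leq\varepsilon\}
\]
is closed, because the finite partial sums of the norm are continuous
in $t$. Thus $\{x\}\times C_x$ is a compact subset of the open set
$\rho^{-1}(O)$. So there is $n>m$ with the following property:
\begin{quote}
 $(*)$\; $\rho(x',t')\in O$ whenever $x^{<n}\sqsubseteq x'$ and
 $t'\in\Delta$ agrees with some $t\in C_x$ in its first $n$ terms.
\end{quote}
Call a node \emph{safe} if it equals $x^{<n}$ for some $x$ and $n>m$
satisfying $(*)$. The nodes without a safe initial segment form a
well-founded tree $D$, which contains all nodes of length at most $m$. Only
finitely many nodes of $D$ lie in the support of $a$. Therefore
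\[
 N=\Big\{b\in L_\calW\;\Big|\;\sum_{u\in D}|b(u)-a(u)|<\varepsilon/2\Big\}
\]
is an open neighbourhood of $a$.

Let $b=\rho(x',t')\in N$. The shortest initial segment of $x'$ outside $D$ is
safe, so it equals $x^{<n}$ for some $x,n$ satisfying $(*)$. Let $t$ agree
with $t'$ in the first $n$ terms and be $0$ afterwards. Then $\rho(x,t)$
agrees with $b$ on $D$ and vanishes outside $D$. Hence
$\|\rho(x,t)-a\|<\varepsilon$, i.e.\ $t\in C_x$, and $(*)$ yields $b\in O$.
We conclude that $N\subseteq O$, so $O$ is open. $\Box$

%
%

\section{A Space That Is Not a $\mu$-Space}\label{notmu}

We now define the range of our perfect map. In this section and the next,
$\calI=\calW$.

Let $q_0,q_1,\dots$ enumerate the rationals in $[0,1]$. Label the nodes by
putting $\lambda(si)=q_i$, and give the root the label $0$.

\begin{definition}\label{d:Y}
 Let $Y$ be the subspace of $L_\calW$ consisting of all ladders $a$ such
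 that $a[u]-a(u)=\lambda(u)$ for every $u$ in the support of $a$.
\end{definition}

\begin{lemma}\label{l:Y}
 The set $Y$ is closed in $L_\calW$. For each $a\in Y$, the set
 $\{a[u]\mid u\in\omega^*\}$ contains at most one irrational number.
\end{lemma}

{\bf Proof.} For each $u$, the conditions $a(u)>0$ and
$a[u]-a(u)\neq\lambda(u)$ are open. This gives the first assertion.
Every non-zero value $a[u]$ equals $a[v]$ for some $v$ in the support of
$a$. If $v$ is followed in the support by a next node $w$, then
$a[v]=\lambda(w)$ is rational. So only the last node of the support, if there
is one, can contribute an irrational value. $\Box$

\begin{theorem}\label{th:notmu}
 The space $Y$ does not embed into a countable product of
 $F_\sigma$-metrizable spaces. In particular, it is not a $\mu$-space.
\end{theorem}

{\bf Proof.} Suppose that $Y$ is a subspace of $\prod_nZ_n$, where every
$Z_n$ is $F_\sigma$-metrizable. For $D\in\calW$, the set
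\[
 B_D=\{a\in Y\mid a(D)<1/2\}
\]
is a neighbourhood of the zero ladder. So there is a set $U_D$ with
$0\in U_D\subseteq B_D$ which is the preimage of an open set under the
projection of $Y$ to some $Z_0\times\dots\times Z_n$. By Lemma~\ref{l:diag},
one and the same $n$ serves for all $D$ in a family $\calA_0$ that is cofinal
at some node $s_0$.

The space $Z=Z_0\times\dots\times Z_n$ is the union of closed metrizable
subspaces $M_k$, $k<\omega$. Let $\varphi\colon Y\to Z$ be the projection and
let $E_k=\varphi^{-1}(M_k)$. The sets $E_k$ are closed and cover $Y$. Since
$M_k$ is first countable, we have:
\begin{quote}
 $(\dagger)$\; Every $a\in E_k$ has neighbourhoods $O_0,O_1,\dots$ in $Y$
 such that, for each $D\in\calA_0$ with $a\in U_D$, there is $i$ with
 $O_i\cap E_k\subseteq U_D$.
\end{quote}
We will construct a point of $Y$ outside all the sets $E_k$.

By a \emph{stage} we mean a triple $(a,s,\calA)$ such that:
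\begin{itemize}
 \item $a\in Y$ has rational values, and its support consists of proper
 initial segments of $s$;
 \item $\calA\subseteq\calA_0$ is cofinal at $s$;
 \item $a\in U_D$ for all $D\in\calA$.
\end{itemize}
The triple $(0,s_0,\calA_0)$ is a stage. At every stage $\|a\|<1/2$, because
some $D\in\calA$ contains $s$, and then $\|a\|=a(D)$.

\smallskip
\emph{Claim.} For every stage $(a,s,\calA)$ and every $k$ there is a stage
$(a',s',\calA')$ with the following properties:
\begin{description}
 \item[\rm(1)\,] $s'$ properly extends $s$, and $a'$ differs from $a$ only on
 extensions of $s$;
 \item[\rm(2)\,] $E_k$ contains no ladder that differs from $a'$ only on
 extensions of $s'$.
\end{description}

It suffices to find a stage $(a',s',\calA')$ satisfying (1) and
$a'\notin E_k$. Indeed, Lemma~\ref{l:free} applied to $Y\setminus E_k$ then
allows us to lengthen $s'$ so that (2) holds. If $a\notin E_k$, we can take
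$(a,s0,\calA)$. So let $a\in E_k$.

By $(\dagger)$ and Lemma~\ref{l:diag}, there are a neighbourhood $O$ of $a$
and a family $\calA_1\subseteq\calA$, cofinal at some $s_1\sqsupseteq s$, such
that
\[
 O\cap E_k\subseteq U_D\quad\text{for all }D\in\calA_1.
\]
By Lemma~\ref{l:free}, there is $s_2\sqsupseteq s_1$ such that $O$ contains
every element of $Y$ that differs from $a$ only on extensions of $s_2$.
Choose $i$ with $q_i=\|a\|$ and put $u=s_2i$. Then
\[
 \gamma(t)=a+te_u\qquad(0\leq t\leq1/2)
\]
is a continuous path in $Y$, and it lies in $O$. Consequently,
\begin{equation}\label{e:path}
 \gamma(t)\in E_k\quad\text{implies}\quad
 \gamma(t)\in U_D\text{ for all }D\in\calA_1.
\end{equation}
The family $\calA_1$ is cofinal at $u$, so some $D\in\calA_1$ contains $u$.
For this $D$ we have $\gamma(1/2)\notin B_D$. Hence $\gamma(1/2)\notin E_k$
by (\ref{e:path}). As $E_k$ is closed and contains $\gamma(0)$, there is a
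largest $t^*$ with $\gamma(t^*)\in E_k$, and $t^*<1/2$.

By (\ref{e:path}), $\gamma(t^*)$ lies in the open set $U_D$ for every
$D\in\calA_1$. So for each $D\in\calA_1$ there is a rational
$t\in(t^*,1/2)$ with $\gamma(t)\in U_D$. By Lemma~\ref{l:diag}, a single such
$t$ serves for all $D$ in a family $\calA'\subseteq\calA_1$ that is cofinal at
a proper extension $s'$ of $u$. Then $(\gamma(t),s',\calA')$ is a stage
satisfying (1), and $\gamma(t)\notin E_k$ because $t>t^*$. This proves the
Claim.

\smallskip
Starting with $(0,s_0,\calA_0)$, apply the Claim for $k=0,1,\dots$ in turn.
Let $(a_k,s_k)$ be the first two components of the $k$-th stage. By (1), the
values $a_k(u)$ are eventually constant for each $u$. Let $a$ be the
pointwise limit. Its support consists of initial segments of
$\bigcup_ks_k$, and $\|a\|\leq1/2$. So $a$ is a ladder. The condition of
Definition~\ref{d:Y} at a node involves only finitely many values, hence
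$a\in Y$.

For every $k$, the ladder $a$ differs from $a_{k+1}$ only on extensions of
$s_{k+1}$. By (2), $a\notin E_k$. This is impossible, since the sets $E_k$
cover $Y$. $\Box$

%
%

\section{Perfect Images of $M_0$-Spaces}\label{perfect}

In this section we split each point of $Y$ into at most two points and
obtain an $M_0$-space.

Let $Q=\omega^*\cup\{\infty\}$, where the nodes are isolated and the sets
$Q\setminus D$, $D\in\calW$, form a base at $\infty$. These sets are clopen.
They form a closure-preserving family, because all of them contain the only
non-isolated point. So $Q$ is an $M_0$-space. Being countable and regular,
$Q$ is also paracompact and $F_\sigma$-metrizable. With
Proposition~\ref{p:cp} we obtain:

\begin{lemma}\label{l:Q}
 Every subspace of $Q^\omega$ is an $M_0$-space and a $\mu$-space.
\end{lemma}

Fix pairwise disjoint countable sets $\Theta_u$, $u\in\omega^*$, of
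irrationals, each a dense subset of $(0,\infty)$. Let $\Theta$ be their
union. The Cantor space $2^\Theta$ will record on which side of each
$\theta\in\Theta_u$ the value $a[u]$ lies.

\begin{definition}\label{d:X}
 Let $X$ be the subspace of $Y\times2^\Theta$ consisting of all pairs
 $(a,\alpha)$ such that, for all $u\in\omega^*$ and $\theta\in\Theta_u$,
 \[
  \alpha(\theta)=1\Rightarrow a[u]\geq\theta
  \quad\text{and}\quad
  \alpha(\theta)=0\Rightarrow a[u]\leq\theta.
 \]
 Let $f\colon X\to Y$ be the first projection.
\end{definition}

\begin{proposition}\label{p:perfect}
 The map $f$ is perfect, and its fibres have at most two points.
\end{proposition}

{\bf Proof.} The set $X$ is closed in $Y\times2^\Theta$, so $f$ is a closed
map. Given $a\in Y$ and $\theta\in\Theta_u$, exactly one value of
$\alpha(\theta)$ is permitted, unless $a[u]=\theta$, in which case both are.
The sets $\Theta_u$ are disjoint and consist of irrationals. So by
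Lemma~\ref{l:Y}, equality occurs for at most one $\theta\in\Theta$. Hence
every fibre has one or two points. $\Box$

Next we define countably many maps from $X$ to $Q$. For each pair of
rationals $0<r<r'$, fix numbers
\[
 r=r_0<r_1<r_2<\dots<r'
 \quad\text{and}\quad
 \theta_u\in\Theta_u\cap(r_{|u|},r_{|u|+1})\quad(u\in\omega^*).
\]
Say that $(a,\alpha)\in X$ \emph{marks} the node $u$ (with respect to $r,r'$)
if $\alpha(\theta_u)=1$.

A minimal marked node $u$ lies in the support of $a$. To see this, suppose
$a(u)=0$. Since $a[u]\geq\theta_u>0$, the node $u$ is not the root. Its
predecessor $v$ satisfies $a[v]=a[u]\geq\theta_u>\theta_v$, so $v$ is marked
as well, a contradiction. As the support of $a$ is linearly ordered, there
is at most one minimal marked node. Let $\pi_{r,r'}(a,\alpha)$ be this node,
or $\infty$ if no node is marked.

\begin{lemma}\label{l:cont}
 Each map $\pi=\pi_{r,r'}\colon X\to Q$ is continuous.
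\end{lemma}

{\bf Proof.} For a node $u$, the set $\pi^{-1}(u)$ is defined by finitely
many values of $\alpha$, so it is clopen. It remains to consider a point with
$\pi(a,\alpha)=\infty$ and a tree $D\in\calW$.

Only finitely many nodes of the support of $a$ lie in $D$. Let $v$ be the
longest of them, or the root if there are none. As $v$ is not marked,
\[
 a(D)=a[v]\leq\theta_v<r_{|v|+1}.
\]
Hence the points $(b,\beta)\in X$ satisfying the following conditions form a
neighbourhood of $(a,\alpha)$:
\begin{itemize}
 \item $b(D)<r_{|v|+1}$;
 \item $(b,\beta)$ marks no initial segment of $v$;
 \item $b(v)>0$, unless $v$ is the root.
\end{itemize}
Suppose that such a point has $\pi(b,\beta)=u\in D$. Then $u$ is in the
support of $b$, so it is comparable with $v$ by the third condition. By the
second condition, $|u|>|v|$. Thus
\[
 b(D)\geq b[u]\geq\theta_u>r_{|u|}\geq r_{|v|+1},
\]
contrary to the first condition. So $\pi$ maps the neighbourhood into
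$Q\setminus D$. $\Box$

\begin{proposition}\label{p:embed}
 The space $X$ embeds into $Q^\omega$.
\end{proposition}

{\bf Proof.} Let $\tau$ be the weakest topology on $X$ making the maps
$\pi_{r,r'}$ and the maps $(a,\alpha)\mapsto\alpha(\theta)$,
$\theta\in\Theta$, continuous. This is a countable family of maps, and we may
regard $\{0,1\}$ as a subspace of $Q$. Since $X$ is Hausdorff, it suffices
to show that $\tau$ is the topology of $X$. One inclusion follows from
Lemma~\ref{l:cont}. For the other, we check that $(a,\alpha)\mapsto a(D)$ is
$\tau$-continuous for every $D\in\calW$.

Let $a(D)>c\geq0$. By (\ref{e:sup}) there are $u\in D$ and
$\theta\in\Theta_u$ with $c<\theta<a[u]$. Then $\alpha(\theta)=1$. Every
$(b,\beta)\in X$ with $\beta(\theta)=1$ satisfies $b(D)\geq b[u]\geq\theta>c$.

Now let $a(D)<c$. Choose rationals with $a(D)<r<r'<c$. Since $D$ is a tree,
a point marks some node of $D$ iff $\pi_{r,r'}$ maps it into $D$. The point
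$(a,\alpha)$ marks no node $u\in D$, because $a[u]<r<\theta_u$. So it lies in
the $\tau$-open set $\pi_{r,r'}^{-1}(Q\setminus D)$. Every $(b,\beta)$ in this
set satisfies $b[u]\leq\theta_u<r'$ for all $u\in D$. By (\ref{e:sup}),
$b(D)\leq r'<c$. $\Box$

We can now state the main result.

\begin{theorem}\label{th:main}
 There is a perfect map $f\colon X\to Y$ with fibres of at most two points
 such that:
 \begin{description}
 \item[\rm(1)\,] $X$ embeds into $Q^\omega$, so $X$ is an $M_0$-space and a
 $\mu$-space;
 \item[\rm(2)\,] $Y$ is not a $\mu$-space;
 \item[\rm(3)\,] $X$ and $Y$ are quotients of Polish spaces.
 \end{description}
\end{theorem}

{\bf Proof.} The map is provided by Proposition~\ref{p:perfect}. Item (1)
follows from Proposition~\ref{p:embed} and Lemma~\ref{l:Q}, and item (2) is
Theorem~\ref{th:notmu}. By Proposition~\ref{p:quot}, the spaces $L_\calW$ and
$L_\calW\times2^\Theta$ are quotients of Polish spaces. They contain $Y$ and
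$X$, respectively, as closed subspaces. This gives (3). $\Box$

\begin{corollary}\label{c:main}
 Neither the class of $\mu$-spaces nor the class of stratifiable
 $\mu$-spaces is closed under perfect images. The stratifiable $\mu$-spaces
 form a proper subclass of the class of perfect images of $M_0$-spaces.
\end{corollary}

The bound on the fibres is optimal, since an injective perfect map is a
homeomorphism.

%
%

\section{The Zero-Dimensional Case}\label{zero}

The proof of Theorem~\ref{th:notmu} uses paths, so it says nothing about
zero-dimensional spaces. To treat these we pass to $\calI=\calF$ and replace
the paths by almost maximal extensions.

A Bernstein set meets every non-empty open interval in continuum many
points, and $\calF$ has the cardinality of the continuum. By transfinite
recursion we can therefore choose, inside a Bernstein set, pairwise disjoint
countable sets $\Xi_K$, $K\in\calF$, of irrationals, each dense in
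$\mathbb{R}$. Their union contains no Cantor set.

\begin{definition}\label{d:S}
 Let $S$ be the subspace of $L_\calF$ consisting of all ladders $a$ with
 rational values such that $a(K)\notin\Xi_K$ for every $K\in\calF$.
\end{definition}

Note that $S$ contains every ladder with rational values and finite support.

\begin{proposition}\label{p:S}
 The space $S$ is a Lindel\"of $M_1$-space of covering dimension zero.
\end{proposition}

{\bf Proof.} The sets $\{a\in S\mid a(K)<\xi\}$ and
$\{a\in S\mid a(K)>\xi\}$ with $K\in\calF$ and $\xi\in\Xi_K$ are clopen and
form a subbase. As $S$ is Lindel\"of, $\dim S=0$.

Let $\Xi$ be a countable set of irrationals that is a dense subset of
$(0,\infty)$. For $\xi\in\Xi$, let $\calC_\xi$ be the family of the closed sets
$\{b\in S\mid b(K)\leq\xi\}$, $K\in\calF$. This family is closure-preserving.
Indeed, suppose that $a$ lies outside some member. The minimal nodes $u$ with
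$a[u]>\xi$ belong to the support of $a$, so there is exactly one of them. By
(\ref{e:sup}), this node $u$ belongs to every $K$ with $a(K)>\xi$. Hence the
neighbourhood $\{b\in S\mid b[u]>\xi\}$ of $a$ misses all members of
$\calC_\xi$ not containing $a$.

The sets $\{b\in S\mid b[u]>\xi\}$ with $u\in\omega^*$ and $\xi\in\Xi$ are
clopen, because $b[u]$ is rational. Consider all sets
\[
 C=N\cap C_1\cap\dots\cap C_m,
\]
where $N$ is a finite intersection of these clopen sets and
$C_i\in\calC_{\xi_i}$ for some $\xi_i\in\Xi$. By Proposition~\ref{p:cp}, the
sets $C$ form a $\sigma$-closure-preserving family. By (\ref{e:sup}), every
neighbourhood of a point contains a neighbourhood of that point of the
form $C$.

It remains to show that each $C$ is the closure of its interior, for then the
interiors form a $\sigma$-closure-preserving base. Let $a\in C$, and let $a_n$
be obtained from $a$ by replacing the values at nodes of length greater than
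$n$ by $0$. The ladders $a_n$ belong to $S$, converge to $a$, and eventually
lie in $N$. If $a(K)\leq\xi_i$, then $a_n(K)<\xi_i$, since $a_n(K)$ is
rational. So $a_n$ is eventually in the interior of $C$. $\Box$

\begin{theorem}\label{th:zero}
 There is a Lindel\"of $M_1$-space of covering dimension zero that is not an
 $M_0$-space.
\end{theorem}

{\bf Proof.} By Proposition~\ref{p:S}, it suffices to show that $S$ is not
$M_0$. Suppose that it has a $\sigma$-closure-preserving base of clopen sets.
For each $K\in\calF$, choose a member $V_K$ of this base with
\[
 0\in V_K\subseteq\{a\in S\mid a(K)<1/2\}.
\]
By Lemma~\ref{l:diag}, there is a family $\calA\subseteq\calF$, cofinal at some
node $s_*$, such that $\{V_K\mid K\in\calA\}$ is closure-preserving. For
$a\in S$ put $\calA_a=\{K\in\calA\mid a\in V_K\}$.

By a \emph{position} we mean a pair $(a,s)$ such that $a\in S$, the support of
$a$ consists of proper initial segments of $s$, and $\calA_a$ is cofinal
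at $s$. The pair $(0,s_*)$ is a position. If $(a,s)$ is a position, then
$\|a\|<1/2$, and $(a,sj)$ is a position for every $j$.

A position $(a',s')$ \emph{extends} $(a,s)$ if $s\sqsubseteq s'$ and $a'$
differs from $a$ only on extensions of $s$. This relation is reflexive and
transitive, and it implies $a'\geq a$. Call $(a,s)$ \emph{$k$-maximal} if all
positions $(a',s')$ extending it satisfy $\|a'\|<\|a\|+2^{-k-1}$. Since the
norms are bounded, every position has a $k$-maximal extension.

Define positions $(a_\sigma,s_\sigma)$ for $\sigma\in\omega^*$ recursively. For
the root, take any $0$-maximal position. Let $(a_{\sigma j},s_{\sigma j})$ be
a $(|\sigma|+1)$-maximal extension of $(a_\sigma,s_\sigma j)$. For $z\in\calN$
put
\[
 a_z=\sup_ka_{z^{<k}},\qquad x_z=\bigcup_ks_{z^{<k}}\in\calN.
\]
Then $a_z$ is a ladder with rational values, supported on initial segments of
$x_z$. By maximality, $\|a_z-a_{z^{<k}}\|\leq2^{-k-1}$. In particular, the
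function $z\mapsto\|a_z\|$ is continuous.

\smallskip
\emph{Claim.} There is $z\in\calN$ with $a_z\in S$.

Suppose not. Then for every $z$ there is $K_z\in\calF$ with
$a_z(K_z)\in\Xi_{K_z}$. As $a_z(K_z)$ is irrational, infinitely many initial
segments of $x_z$ lie in $K_z$. So $x_z$ is a branch of $K_z$, and
$\|a_z\|=a_z(K_z)\in\Xi_{K_z}$. The analytic set $\{\|a_z\|\mid z\in\calN\}$
thus contains no Cantor set, hence it is countable. Since the sets $\Xi_K$ are
disjoint, there are only countably many trees $K_z$, say $K^0,K^1,\dots$.
They are finitely branching, so we can choose $z(0),z(1),\dots$ recursively
such that the node $s_{z^{<n}}\,z(n)$ is not in $K^n$. Then $x_z$ is a branch
of none of them, a contradiction. This proves the Claim.

\smallskip
Fix such a $z$. Write $a=a_z$, $a_k=a_{z^{<k}}$ and $s_k=s_{z^{<k}}$, and put
\[
 b_k=a_k+2^{-k-1}e_{s_k}\in S.
\]
Both $a_k$ and $b_k$ converge to $a$ in norm, and therefore in $S$. By the
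$k$-maximality of $(a_k,s_k)$, the pair $(b_k,s_k0)$ is not a position. So
$\calA_{b_k}$ is not cofinal at $s_k0$. This means that there is $T_k\in\calF$
such that $b_k\notin V_K$ whenever $K\in\calA$ contains all nodes of $T_k$
extending $s_k0$.

Let $T$ consist of the initial segments of $x_z$ together with, for every $k$,
the nodes of $T_k$ extending $s_k$. This is a tree. It has finitely many nodes
of each length, because $|s_k|\geq k$. Thus $T\in\calF$.

As the family $\{V_K\mid K\in\calA\}$ is closure-preserving, some neighbourhood
of $a$ misses all its members that do not contain $a$. This neighbourhood
contains some $a_m$. Hence $a\in V_K$ for all $K\in\calA_{a_m}$. Since
$\calA_{a_m}$ is cofinal at $s_m$, it has a member $K$ containing all nodes of
$T$ that extend $s_m$. For this $K$ we have $a\in V_K$, while $b_k\notin V_K$
for all $k\geq m$. But $V_K$ is open and $b_k$ converges to $a$, a
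contradiction. $\Box$

Together with Proposition~\ref{p:m0}, this yields:

\begin{corollary}\label{c:zero}
 A stratifiable space of covering dimension zero need not be a $\mu$-space,
 even if it is Lindel\"of and $M_1$.
\end{corollary}

%
%

\section{Conclusion}\label{con}

The $\mu$-space property can be destroyed by identifying pairs of points in
an $M_0$-space, even within the class of $\QCBZ$-spaces. It also does not
follow from stratifiability and dimension zero. We have not been able to
combine these two phenomena. We do not know whether a perfect image of an
$M_0$-space is again $M_0$ when it has covering dimension zero, nor whether
the space $S$ is such an image. Since the definition of $S$ uses a Bernstein
set, it would also be of interest to decide whether Theorem~\ref{th:zero} has
a witness among the quotients of Polish spaces.

\end{document}
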